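# Periodicity and growth for the twisted cohomology of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagpal proved that the mod $p$ cohomology of symmetric groups with coefficients in a finitely generated FI-module is eventually periodic. We extend this theorem, with the optimal period, to all finitely generated $\mathrm{FI}_d$-modules of subexponential growth. For FI-modules we determine the sharp dependence of the range of periodicity on the cohomological degree. For arbitrary finitely generated $\mathrm{FI}_d$-modules we prove that the cohomology grows at most polynomially, and we find the sharp exponent. This settles Nagpal's quasi-polynomiality conjecture: it holds for subexponential growth and fails at every possible exponential growth rate.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$. The category $\mathrm{FI}_d$ has finite sets as objects. A morphism is an injection together with a $d$-colouring of the complement of its image, so $\mathrm{FI}_1=\mathrm{FI}$. For a finitely generated $\mathrm{FI}_d$-module $V$ over $k$, put
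$$h_V^t(n)=\dim_k H^t(S_n,V_n).$$

### Previous results

Generalizing Nakaoka's stability theorem [Nk], Nagpal [Na] proved that for $d=1$ the function $h^t_V$ is eventually periodic, with period a power of $p$. Another proof follows from work of Harman [Ha].

The best quantitative result I know is due to Nagpal and Snowden [NS, Theorem 1.6]. Let $V$ be an FI-module with generators in degrees $\le g_0$, relations in degrees $\le g_1$, and $\dim V_n=O(n^\delta)$. Let $q$ be the least power of $p$ greater than $\delta$. Then
$$h^t_V(n+q)=h^t_V(n)\qquad\text{for } n\ge\max(g_0+g_1,\ 2t+\delta).\tag{1}$$

For general $d$, Nagpal conjectured that $h^t_V$ is eventually a quasi-polynomial of degree at most $d-1$ [Na, §5]. The conjecture is restated as an open problem in [NS].

### New results

**Theorem A.** *Let $V$ be a finitely generated $\mathrm{FI}_d$-module with $\dim V_n=O(n^\delta)$, where $\delta\ge0$ is an integer. Let $q$ be the least power of $p$ greater than $\delta$. For every $t$, the function $h_V^t$ agrees for large $n$ with a quasi-polynomial of degree at most $d-1$ and period dividing $q$. The bound $q$ is optimal for all $p,d,\delta$.*

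For $d=1$ the growth hypothesis always holds for some $\delta$. So Theorem A contains Nagpal's periodicity theorem and the Nagpal–Snowden period.

To state the range for $d=1$, put $s_2(t)=2t$, and for odd $p$ put
$$s_p(t)=p\cdot\max\bigl\{a\ge0:\ 2(p-1)a-\lfloor a/p\rfloor-\lceil a/p\rceil\le t\bigr\}.$$
For odd $p$ we have $s_p(t)\le t$ and
$$s_p(t)<\frac{p^2}{2(p^2-p-1)}\,(t+1).$$
The slope is $9/10$ for $p=3$, is $25/38$ for $p=5$, and tends to $1/2$.

For an FI-module $V$, let $c(V)$ be the least $c\ge 0$ such that all local cohomology of $V$ vanishes in degrees $\ge c$. Then $c(V)\le g_0+g_1$, by [CE, Theorem A] and [NSS, Theorem 1.1].

**Theorem B.** *In Theorem A, suppose $d=1$. Then*
$$h^t_V(n+q)=h^t_V(n)\qquad\text{for } n\ge\max\bigl(c(V),\ s_p(t)+\delta\bigr).$$
*For every $p$, every $t$ and every $\delta\ge p$, there is such a $V$ with $c(V)=0$ for which equality fails at $n=s_p(t)+\delta-1$.*

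Thus the term $2t$ in (1) is sharp for $p=2$, and can be at least halved for every odd $p$.

**Theorem C.** *Let $V$ be any finitely generated $\mathrm{FI}_d$-module. Then $r=\lim_n(\dim V_n)^{1/n}$ exists and is an integer between $0$ and $d$. If $r=0$ then $V_n=0$ for large $n$, and if $r=1$ then $\dim V_n$ grows at most polynomially. For $r\geq1$ put*
$$\gamma(d,r)=\max_{1\le s\le r}s(d+1-s)-1\ \le\ \left\lfloor (d+1)^2/4\right\rfloor-1 .$$

1. *For every $t$, we have $h^t_V(n)=O(n^{\gamma(d,r)})$.*
2. *For all $p$, $t$ and $1\le r\le d$, some $V$ of growth rate $r$ has $\limsup_n h^t_V(n)/n^{\gamma(d,r)}>0$.*
3. *For all $p$ and $2\le r\le d$, some $V$ of growth rate $r$ has $h^0_V$ not eventually quasi-polynomial.*

So Nagpal's conjecture holds for all modules of growth rate $r$ exactly when $r\le1$. The weaker bound $O(n^{d-1})$ holds for all modules exactly when $d\le2$. No explicit range for Theorem A is claimed when $d\ge2$.

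### Methods

There are two main tools. The first is a dévissage for $\mathrm{FI}_d$-modules in characteristic $p$ (§3). It is modelled on the characteristic $0$ theory of Sam and Snowden [SS2], from which the rank filtration and the use of Grassmannians are taken.

The second is a comparison of $S_n$ with $S_{n+q}$ through a shifted cyclic subgroup, in the sense of Carlson [Ca], of a transitive elementary abelian subgroup of $S_q$ (§4). Related functors are used for periodic equivalences in [HK+].

Extending scalars changes none of the dimensions involved, so we assume that $k$ is algebraically closed.

## 2. Modules and rank

Let $\mathcal Q$ be a vector bundle on a noetherian $k$-scheme. An *$A(\mathcal Q)$-module* $N$ assigns a quasi-coherent sheaf $N(S)$ to each finite set $S$, functorially in bijections. It comes with natural, associative and unital multiplications
$$\mathcal Q^{\otimes T}\otimes N(S)\to N(S\sqcup T).$$
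We write $N_n=N([n])$, and $A(\mathcal Q)$ itself is $S\mapsto\mathcal Q^{\otimes S}$. Products are always formed on disjoint sets, so factors commute up to relabelling.

Let $E=k^d$, with basis $e_1,\dots,e_d$, and let $A=A(E)$. Then $A$-modules are the same as $\mathrm{FI}_d$-modules.

For a coherent sheaf $W$ with an $S_m$-action, the *induced module* is
$$I(W)(S)=\bigoplus_{T\subset S,\ |T|=m}W(T)\otimes\mathcal Q^{\otimes(S\setminus T)}.$$
A module is finitely generated if it is a quotient of a finite sum of these. Submodules of finitely generated modules are finitely generated: apply [SS1, §7.1] on a finite affine cover trivializing $\mathcal Q$.

The shift $(\Sigma^aN)(S)=N(S\sqcup[a])$ preserves finite generation, because $\Sigma I(W)=(\mathcal Q\otimes I(W))\oplus I(\operatorname{Res}_{S_{m-1}}W)$. From now on, modules are finitely generated unless stated otherwise.

**Lemma 2.1.** *Suppose the base is affine and $\mathcal Q$ has a basis $v_1,\dots,v_r$. Put $\omega=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,v_{\sigma1}\otimes\dots\otimes v_{\sigma r}$. Let $W$ be a coherent sheaf, placed in degree $0$, and let $D\subset W\otimes A(\mathcal Q)$ be a submodule. If*
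$$\sum_{\alpha\in[r]^a}w_\alpha\otimes v_{\alpha_1}\otimes\dots\otimes v_{\alpha_a}\in D_a,$$
*then $w_\alpha\otimes\omega^a\in D_{ra}$ for every $\alpha$.*

*Proof.* Fix $\alpha$. For each position $j$, multiply by the $r-1$ basis vectors other than $v_{\alpha_j}$. Then take the signed sum over all permutations of position $j$ and these $r-1$ new positions. This sends $v_{\alpha_j}$ to $\pm\omega$ and kills every other basis vector. After doing this for all $j$, only $\pm w_\alpha\otimes\omega^a$ remains. ∎

For $J\subset[d]$ with $|J|=r$, let $\Delta_J\in E^{\otimes r}$ be the corresponding signed sum formed from the $e_j$, $j\in J$. Let $\mathfrak a_r\subset A$ be the ideal generated by the $\Delta_J$ with $|J|=r+1$. Thus
$$A_{>0}=\mathfrak a_0\supset\mathfrak a_1\supset\dots\supset\mathfrak a_d=0.$$
The *rank* of an $A$-module $M$ is the least $r$ such that a power of $\mathfrak a_r$ kills $M$. The modules of rank $\le r$ form a Serre subcategory $\mathcal M_r$, stable under $\Sigma$. Rank $0$ means that $M_n=0$ for large $n$.

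**Lemma 2.2.** *Let $r\ge1$.*

(a) *$M$ has rank $<r$ if and only if, for each $J$ of size $r$, every element of $M$ is killed by a power of $\Delta_J$.*

(b) *If $M$ has rank $r$, there is an $m$ with $\dim M_{m+a}\ge r^a$ for all $a$.*

*Proof.* The module $\mathfrak a_{r-1}^bM$ is generated by the products $\Delta_{J_1}\cdots\Delta_{J_b}x$, with $x$ in a finite generating set. The pigeonhole principle gives (a).

For (b), choose $J$ of size $r$ and $x\in M_m$ killed by no power of $\Delta_J$. Let $E_J$ be the span of the $e_j$, $j\in J$. The annihilator of $x$ in $A(E_J)$ is zero by Lemma 2.1. Hence $E_J^{\otimes a}$ embeds in $M_{m+a}$. ∎

## 3. Dévissage

Fix $1\le r\le d$. Let $\mathbf G=\mathbf G_r$ be the Grassmannian of rank $r$ quotients $E\otimes\mathcal O\to\mathcal Q$. Antisymmetrization gives a map $\omega:\det\mathcal Q\to\mathcal Q^{\otimes r}$. Call an $A(\mathcal Q)$-module *torsion* if a power of $\omega$ kills it.

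For an $A(\mathcal Q)$-module $N$, define an $A$-module by $\mathsf H^i(N)(S)=H^i(\mathbf G,N(S))$. We first note that
$$\mathsf H^0(A(\mathcal Q))=A/\mathfrak a_r.\tag{2}$$
Indeed, for $l\ge d$ the total space of $\mathcal Hom(\mathcal Q,\mathcal O^l)$ maps properly and birationally onto the variety of maps $E\to k^l$ of rank $\le r$. The quotient of $\operatorname{Sym}(E\otimes k^l)$ by the $(r+1)$-minors is a normal domain [BV, Theorem 2.11]. It therefore equals $H^0(\mathbf G,\operatorname{Sym}(\mathcal Q\otimes k^l))$. Taking $l\geq n$ and the part of multidegree $(1^n,0^{l-n})$ gives (2).

**Lemma 3.1.** *Let $N$ be an $A(\mathcal Q)$-module.*

(a) *Each $\mathsf H^i(N)$ is finitely generated.*

(b) *$\mathsf H^i(N)$ has rank $<r$ if $i>0$, or if $N$ is torsion.*

(c) *If $M$ is an $A$-module with $\mathfrak a_rM=0$, then for some $N$ there is a map $M\to\mathsf H^0(N)$ with kernel and cokernel of rank $<r$.*

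*Proof.* (a) We prove this for all $A(E\otimes\mathcal O)$-modules, by descending induction on $i$. For an induced module over this algebra, $\mathsf H^i(I(W))=I(H^i(\mathbf G,W))$ is finitely generated. Write $N$ as a quotient of a finite sum of induced modules, and use the long exact sequence and noetherianity.

(b) Let $\pi_J\in H^0(\mathbf G,\det\mathcal Q)$ be the Plücker coordinate indexed by $J$. The action of $\Delta_J^a$ factors as
$$H^i(\mathbf G,N_n)\xrightarrow{\pi_J^a}H^i(\mathbf G,(\det\mathcal Q)^a\otimes N_n)\xrightarrow{\omega^a}H^i(\mathbf G,N_{n+ra}).$$
If $N$ is torsion, the second map vanishes for large $a$. If $i>0$, the first map kills any given class for large $a$, because $\{\pi_J\ne0\}$ is affine. Apply Lemma 2.2(a).

(c) Let $\widetilde M$ be the extension of scalars of $M\otimes_k\mathcal O$ along $A(E\otimes\mathcal O)\to A(\mathcal Q)$. This is right exact in $M$. By (b), $\mathsf H^0$ is exact modulo $\mathcal M_{r-1}$. By (2), the natural map $M\to\mathsf H^0(\widetilde M)$ is an isomorphism for $M=I(W)/\mathfrak a_rI(W)$. Every $M$ killed by $\mathfrak a_r$ has a presentation by finite sums of such modules. So the map is always an isomorphism modulo $\mathcal M_{r-1}$. ∎

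Call $\mathsf H^0(I(W))$ a *basic module of level $r$*, where $W$ is a coherent sheaf on $\mathbf G_r$ with an action of some $S_m$. A class of objects has the *two-out-of-three property* if it contains the third term of a short exact sequence whenever it contains the other two.

**Proposition 3.2.** *Let $\mathcal P$ be a $\Sigma$-stable Serre subcategory with $\mathcal M_{r-1}\subset\mathcal P\subset\mathcal M_r$. Let $\mathcal C\subset\mathcal P$ have the two-out-of-three property. Suppose $\mathcal C$ contains $\mathcal M_{r-1}$ and every basic module of level $r$ that lies in $\mathcal P$. Then $\mathcal C=\mathcal P$.*

*Proof.* Let $\widetilde{\mathcal P}$ and $\widetilde{\mathcal C}$ consist of the $A(\mathcal Q)$-modules $N$ with $\mathsf H^0(N)$ in $\mathcal P$ and $\mathcal C$ respectively. By Lemma 3.1(b), $\widetilde{\mathcal P}$ is a Serre subcategory, and $\widetilde{\mathcal C}$ has the two-out-of-three property and contains all torsion modules. The class $\widetilde{\mathcal P}$ is stable under $\Sigma$. It is also stable under tensoring with $(\det\mathcal Q)^{-1}$, since that is a subbundle of a trivial bundle.

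By the $\mathfrak a_r$-adic filtration and Lemma 3.1(c), it suffices to prove $\widetilde{\mathcal C}=\widetilde{\mathcal P}$.

Let $N\in\widetilde{\mathcal P}$ be generated in degrees $\le m$. We induct on $m$, starting with $m=-1$ and $N=0$. After dividing by the submodule generated in degrees $<m$, we may assume $N=I(W)/\mathcal K$ with $W=N_m$.

For a finite set $U$, let $D(U)\subset W\otimes\mathcal Q^{\otimes U}$ be the projection of $\mathcal K([m]\sqcup U)$ to the summand indexed by $T=[m]$. Then $D$ is a submodule of $W\otimes A(\mathcal Q)$. Let $W'\subset W$ be the sum of the images of the contractions $D(U)\otimes(\mathcal Q^*)^{\otimes U}\to W$. It is coherent and $S_m$-stable, and relabelling shows that $\mathcal K\subset I(W')$. We obtain an exact sequence
$$0\to N'\to N\to I(W/W')\to0,\qquad N'=I(W')/\mathcal K.$$
The last term lies in $\widetilde{\mathcal C}$ by hypothesis, so it remains to treat $N'$.

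By Lemma 2.1 and quasi-compactness, $W'\otimes\omega^a((\det\mathcal Q)^a)\subset D_{ra}$ for some $a$. Multiplication by $\omega^a$ defines a map with torsion kernel,
$$f:N'\to(\det\mathcal Q)^{-a}\otimes\Sigma^{ra}N'.$$
Let $N''$ be the submodule of the target generated in degrees $<m$. We claim that $f(N')\subset N''$.

Work locally, and let $w$ be a section of $W'$. By the choice of $a$, the element $w\otimes\omega^a$ of $I(W')([m]\sqcup[ra])$ is congruent modulo $\mathcal K$ to a sum of elements in summands with $T\ne[m]$. In $\Sigma^{ra}I(W')$, such a summand lies in the submodule generated in degree $|T\cap[m]|<m$. Since $W'$ generates $N'$, the claim follows.

Both $N''$ and $N''/f(N')$ lie in $\widetilde{\mathcal P}$ and are generated in degrees $<m$. By induction they lie in $\widetilde{\mathcal C}$. Hence so do $f(N')$, $N'$ and $N$. ∎

## 4. Comparing $S_n$ with $S_{n+q}$

### 4.1. Trivial coefficients

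**Lemma 4.1.** *Restriction $H^j(S_{n+1},k)\to H^j(S_n,k)$ is always surjective. It is bijective if $j\le t$ and $n\ge s_p(t)$. If $s_p(t)>0$, it fails to be injective for $n=s_p(t)-1$ and some $j\le t$.*

*Proof.* Give $H_*(S_n,k)$ weight $n$. By [CLM, Part I, §4], $\bigoplus_nH_*(S_n,k)$ is the free graded-commutative algebra on the point class $x$ of weight $1$ and certain admissible Dyer–Lashof operations on $x$, recalled below. Stabilization is multiplication by $x$. So we must show that $s_p(t)$ is the largest weight of a nonzero monomial of degree $\le t$ in the generators other than $x$.

For $p=2$, a generator of weight $2^l$ has degree at least $2^l-1$, which is at least $2^{l-1}$ when $l\ge1$. The monomial $(Q^1x)^t$ has degree $t$ and weight $2t$. This proves the case $p=2$.

For odd $p$, the generators of weight $p^{l+1}$ are the admissible expressions $\beta^\epsilon Q^sy$, where $y$ is a generator of weight $p^l$, $\epsilon\in\{0,1\}$ and $2s>\deg y$. Their degree is $\deg y+2s(p-1)-\epsilon\ge p\deg y$.

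The two lowest generators of weight $p$ are $y_1=\beta Q^1x$ and $y_2=Q^1x$, of degrees $2p-3$ and $2p-2$. The lowest of weight $p^2$ is $y_3=\beta Q^{p-1}\beta Q^1x$, of degree $2p(p-1)-2$. Here $y_1^2=0$, while $y_2$ and $y_3$ are polynomial generators.

Define the *deficit* of a monomial of weight $pa$ to be $2(p-1)a$ minus its degree. Then $y_1$ has deficit $1$, the other generators of weight $p$ have deficit $\le0$, and a generator of weight $p^l$ with $l\ge2$ has deficit $\le2p^{l-2}$. Hence a nonzero monomial of weight $pa$ has deficit at most $\lfloor a/p\rfloor+\lceil a/p\rceil$.

Write $a=pb+i$ with $0\le i<p$. The bound is attained by $y_3^b$ if $i=0$, and by $y_3^by_1y_2^{i-1}$ otherwise. ∎

### 4.2. A cohomological functor

Fix a power $q=p^e$. Let $\Gamma=(\mathbb Z/p)^e$ act simply transitively on $B=\{n+1,\dots,n+q\}$, and put $K=S_n\times\Gamma\subset S_{n+q}$.

Choose generators $\tau_1,\dots,\tau_e$ of $\Gamma$, and scalars $\lambda_1,\dots,\lambda_e\in k$ linearly independent over $\mathbb F_p$. The algebra $\Lambda=k[u]/(u^p)$ acts on every $k\Gamma$-module through
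$$u\mapsto\sum_i\lambda_i(\tau_i-1).$$
If $q=1$, then $u$ acts by zero.

**Lemma 4.2.** *A finite-dimensional module induced from a proper subgroup of $\Gamma$ is $\Lambda$-free.*

*Proof.* It is induced from $\ker\chi$ for some nonzero homomorphism $\chi:\Gamma\to\mathbb F_p$. It is therefore filtered by copies of $k[\Gamma/\ker\chi]=k[z]/(z^p)$. There $u$ acts by an element congruent to $\bigl(\sum_i\lambda_i\chi(\tau_i)\bigr)z$ modulo $z^2$, and this coefficient is nonzero. ∎

For a $kK$-module $X$, consider the complex of $kS_n$-modules
$$C(X)=\bigl[X\xrightarrow{u}X\xrightarrow{u^{p-1}}X\xrightarrow{u}\cdots\bigr]$$
in degrees $0,1,2,\dots$. Let $\overline C(X)$ be the quotient complex obtained by replacing the term in degree $0$ by $X/u^{p-1}X$. Define, using hypercohomology,
$$F^t(X)=\mathbb H^t(S_n,\overline C(X)).$$
Call an exact sequence $0\to X'\to X\to X''\to0$ *good* if $\ker(u^{p-1}|X)\to\ker(u^{p-1}|X'')$ is onto. We have the following properties.

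* **(F1)** If $X$ is $\Lambda$-free, then $\overline C(X)$ is exact, so $F^*(X)=0$.
* **(F2)** By the snake lemma, $\overline C$ is exact on good sequences. These therefore give long exact sequences for $F^*$.
* **(F3)** If $\Gamma$ acts trivially on $X$, then $F^t(X)=\bigoplus_{j=0}^tH^{t-j}(S_n,X)$.

Take an injective resolution $X\to Y^\bullet$ over $kK$. It is also injective over $kS_n$, so the total complex of $C(Y^\bullet)^{S_n}$ computes $\mathbb H^*(S_n,C(X))$. It contains the total complex of $C((Y^\bullet)^K)$, on which $u$ acts by zero. Passing to cohomology and composing with $C\to\overline C$ gives a natural map
$$\kappa:\bigoplus_{j=0}^tH^{t-j}(K,X)\to F^t(X).$$

* **(F4)** The map $\kappa$ commutes with the connecting maps of good sequences, by the horseshoe lemma. On the source, the connecting map acts on the $j$-th summand by $(-1)^j$ times the usual one.
* **(F5)** If $\Gamma$ acts trivially on $X$, then $\kappa$ preserves the filtrations by $\bigoplus_{j\ge j_0}$, and induces restriction from $K$ to $S_n$ on each graded piece. To see this, filter $C$ by its subcomplexes $C^{\ge j_0}$. On graded pieces, the inclusion above becomes $(Y^\bullet)^K\subset(Y^\bullet)^{S_n}$.

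For a $kS_{n+q}$-module $X$, put
$$\rho=\kappa\circ\operatorname{res}:\ \bigoplus_{j=0}^tH^{t-j}(S_{n+q},X)\to F^t(X).$$
In all these direct sums, $\operatorname{pr}_0$ denotes projection to the summand $j=0$.

### 4.3. FI-modules

In this subsection $d=1$. Call an FI-module $V$ *admissible at $n$* if $V_n\to V_{n+q}$ is injective with $\Lambda$-free cokernel. This inclusion then splits over $\Lambda$, so
$$\ker(u^{p-1}|V_{n+q})=uV_{n+q}+V_n.\tag{3}$$
By (F1)–(F3), it also gives a natural identification
$$F^t(V_{n+q})\cong F^t(V_n)=\bigoplus_{j=0}^tH^{t-j}(S_n,V_n).\tag{4}$$

**Lemma 4.3.** *Let $V=I(W)$, where $W$ is a $kS_m$-module and $m<q$. Then $V$ is admissible at every $n$. For $n\ge m$, let*
$$R:H^t(S_{n+q},V_{n+q})\to H^t(S_n,V_n)$$
*correspond under Shapiro's lemma to restriction from $S_m\times S_{n+q-m}$ to $S_m\times S_{n-m}$. Then $\operatorname{pr}_0\rho=R\operatorname{pr}_0$. If $n\ge m+s_p(t)$, both $R$ and $\rho$ are bijective in degrees $\le t$.*

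*Proof.* As a $K$-module, $V_{n+q}=V_n\oplus X'$, where $X'$ is the sum of the summands indexed by the $m$-subsets $T$ that meet $B$. For such $T$, the set $T\cap B$ is a nonempty proper subset of $B$. Its stabilizer in $\Gamma$ is therefore proper, and $X'$ is $\Lambda$-free by Lemma 4.2.

Thus (4) is induced by the projection $V_{n+q}\to V_n$. By naturality and (F5), $\rho$ is triangular. Its diagonal entries are restriction to $S_n$ followed by this projection. The Shapiro isomorphism is restriction followed by projection to the summand $T=[m]$, so these diagonal entries are the maps $R$. The Künneth formula and Lemma 4.1 finish the proof. ∎

We use Nagpal's resolution [Na, Theorem A], in the form given in [NS, §2] and [NSS, §2]. If $\dim V_n=O(n^\delta)$, there is a complex
$$0\to V\to U^0\to\dots\to U^\delta\to0,\tag{5}$$
exact in all degrees $\ge c(V)$, in which each $U^i$ has a finite filtration by modules $I(W)$ with $m\le\delta$.

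Put $Z^i=\ker(U^i\to U^{i+1})$, with $Z^{\delta+1}=0$. In degrees $\ge c(V)$ we have $V=Z^0$ and exact sequences
$$0\to Z^i\to U^i\to Z^{i+1}\to0.\tag{6}$$

**Lemma 4.4.** *If $\delta<q$ and $n\ge c(V)$, then $V$ and all $U^i$ and $Z^i$ are admissible at $n$.*

*Proof.* Extensions of free $\Lambda$-modules are free, and so are kernels of surjections between them. Apply the snake lemma first to the filtrations of the $U^i$, using Lemma 4.3. Then apply it to (6), by descending induction on $i$. ∎

## 5. Proof of Theorem A

Now $d$ is arbitrary. Let $\mathcal P$ be the category of $A$-modules with $\dim M_n=O(n^{\delta})$, and let $q>\delta$ be as in the theorem. Then $\mathcal P$ is a $\Sigma$-stable Serre subcategory, and $\mathcal M_0\subset\mathcal P\subset\mathcal M_1$ by Lemma 2.2(b). So Proposition 3.2 applies with $r=1$.

Here $\mathbf G=\mathbb P^{d-1}$ and $\mathcal Q=\mathcal O(1)$. The group $S_a$ acts trivially on $\mathcal Q^{\otimes a}$, so a basic module has the form
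$$M_n=\operatorname{Ind}_{S_m\times S_{n-m}}^{S_n}(L_{n-m}\boxtimes k),\qquad L=\bigoplus_{a\ge0}H^0(\mathbb P^{d-1},W(a)).\tag{7}$$
Here $L$ is a finitely generated graded $\operatorname{Sym}(E)$-module with an $S_m$-action. If $W\ne0$, then $L_a\neq0$ for large $a$, so $M\in\mathcal P$ forces $m\le\delta<q$.

**Step 1. Each short exact sequence in $\mathcal P$ is good in degree $n+q$ for all large $n$.**

It suffices to prove that, for $M\in\mathcal P$ and large $n$,
$$\ker(u^{p-1}|M_{n+q})=uM_{n+q}+\sum_{i=1}^de_i^{\otimes B}M_n.\tag{8}$$
Indeed, the right side is always contained in the left, and a surjection of modules is surjective on the right sides.

As $n$ varies, both sides of (8) are $A$-submodules of $\Sigma^qM$. Let $Z$ be their quotient. It is finitely generated.

Fix $i$ and an element $x$ of the left side. Regard $M$ as an FI-module, not necessarily finitely generated, using only the colour $e_i$. Let $V$ be the FI-submodule generated by $x$. Then $\dim V_n=O(n^\delta)$. By Lemma 4.4 and (3), $e_i^ax$ vanishes in $Z$ for large $a$. By Lemma 2.2(a), $Z$ has rank $0$. This proves (8).

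**Step 2. For each $M\in\mathcal P$ and each $t$, the map $\rho$ for $X=M_{n+q}$ is bijective for all large $n$.**

By Step 1, (F4) and the five lemma, the modules satisfying this for every $t$ have the two-out-of-three property. They include $\mathcal M_0$. They include the basic modules in $\mathcal P$, by Lemma 4.3 applied to the $S_m$-module $L_{n+q-m}$; the range in that lemma does not depend on the module. Proposition 3.2 gives the claim.

**Step 3. The operators $\Phi_i$.**

Multiplication by $e_i^{\otimes B}$ maps $M_n$ into $\ker(u|M_{n+q})$. It therefore defines a map of complexes $M_n[0]\to\overline C(M_{n+q})$, and so a map $\mu_i:H^t(S_n,M_n)\to F^t(M_{n+q})$. For large $n$, define
$$\Phi_i=\operatorname{pr}_0\circ\rho^{-1}\circ\mu_i:\ H^t(S_n,M_n)\longrightarrow H^t(S_{n+q},M_{n+q}).$$
These operators commute with maps induced by morphisms in $\mathcal P$. By Step 1 and (F4), they also commute with connecting maps for large $n$.

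For a basic module (7) and large $n$, the Shapiro and Künneth isomorphisms give
$$H^t(S_n,M_n)=\bigoplus_{a+b=t}H^a(S_m,L_{n-m})\otimes H^b_{\rm st}.\tag{9}$$
Here $H^b_{\rm st}$ is the finite-dimensional stable cohomology of the symmetric groups, identified along restriction maps.

Lemma 4.3 gives $R\Phi_i=\operatorname{pr}_0\mu_i$. The right side is induced by $e_i^q:L_{n-m}\to L_{n+q-m}$. Hence, under (9), $\Phi_i$ is multiplication by $e_i^q$ on $H^a(S_m,L)$. This module is finitely generated over $\operatorname{Sym}(E)$, and therefore over $k[e_1^q,\dots,e_d^q]$.

**Step 4. Conclusion.**

Consider graded vector spaces with $d$ operators $\Phi_i$ of degree $q$, ignoring finitely many degrees. Call one *tame* if it has a finite $\Phi$-stable filtration such that, on each quotient, the $\Phi_i$ commute and give a finitely generated $k[\Phi_1,\dots,\Phi_d]$-module. By Hilbert's basis theorem, tameness passes to subobjects, quotients and extensions.

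By Step 3, the $M\in\mathcal P$ for which $\bigoplus_nH^t(S_n,M_n)$ is tame for all $t$ have the two-out-of-three property. They include $\mathcal M_0$ and the basic modules in $\mathcal P$. By Proposition 3.2 they exhaust $\mathcal P$. Consequently
$$\sum_nh^t_M(n)z^n=\frac{f(z)}{(1-z^q)^d}$$
for a polynomial $f$. This is the asserted quasi-polynomiality.

For optimality, let $\delta\geq1$, and let $V_n$ be the sum-zero subspace of the permutation module on $\delta$-subsets of $[n]$. This is an FI-module, and becomes an $\mathrm{FI}_d$-module if the other colours act by zero. For $n\ge\delta$, we have $h_V^0(n)=1$ if $p\mid\binom n\delta$, and $h_V^0(n)=0$ otherwise. By Lucas's theorem the least eventual period is $q$. ∎

## 6. Proof of Theorem B

For an FI-module $V$ admissible at $n$, use (4) to define
$$\nabla^t=\operatorname{pr}_0\circ\rho|_{j=0}:\ H^t(S_{n+q},V_{n+q})\to H^t(S_n,V_n).$$
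Let $0\to V'\to V\to V''\to0$ be a sequence of admissible modules, exact in degrees $n$ and $n+q$. By (3) it is good in degree $n+q$. So $\nabla$ is a morphism between the two long exact sequences.

**An upper bound for $h^t_V(n+q)$.** Let $n\ge\max(c(V),s_p(t)+\delta)$. Consider the property
$$(*)\qquad \nabla^j\text{ is bijective for }j<t\text{ and injective for }j=t.$$
By the four lemmas, in a sequence as above $(*)$ passes from $V'$ and $V''$ to $V$, and from $V$ and $V''$ to $V'$.

By Lemma 4.3, $(*)$ holds for $I(W)$ when $m\le\delta$. It therefore holds for the terms $U^i$ of (5). By descending induction on (6), it holds for the given module $V$. Thus
$$h^t_V(n+q)\le h^t_V(n)\qquad\text{for all }n\ge\max(c(V),s_p(t)+\delta).\tag{10}$$

**A lower bound.** We use a transfer argument in the spirit of Dold [Do] and [NS]. Fix such an $n$, and choose a power $q'$ of $p$ greater than both $n$ and $\delta$. Use the constructions of §4 with $q'$ in place of $q$. Put $X=V_{n+q'}$. We show that the resulting map $\nabla^t$ is surjective.

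Given $x\in H^t(S_n,V_n)$, inflate it to $S_n\times S_{q'}$ and apply $V_n\to X$. This gives $\tilde x\in H^t(S_n\times S_{q'},X)$. Let $y\in H^t(S_{n+q'},X)$ be its corestriction.

By the double coset formula, $\operatorname{res}_Ky$ is a sum over the $K$-orbits of $n$-subsets $T\subset[n+q']$. The term for $T=[n]$ is $\operatorname{res}_K\tilde x$, which $\operatorname{pr}_0\kappa$ sends to $x$ by (F5).

Every other term is a corestriction from the stabilizer $K_T$. It therefore lies in the image of the map
$$H^t(K,\operatorname{Ind}_{K_T}^KX)\to H^t(K,X)$$
induced by the natural map $\operatorname{Ind}_{K_T}^KX\to X$. Since $0<|T\cap B|\le n<q'$, the group $K_T\cap\Gamma$ is proper in $\Gamma$. As $\Gamma$ is central in $K$, Lemma 4.2 shows that $\operatorname{Ind}_{K_T}^KX$ is $\Lambda$-free. By (F1) and naturality, $\kappa$ kills this term.

Hence $\nabla^ty=x$. Since $q$ divides $q'$, (10) now gives
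$$h_V^t(n)\ge h_V^t(n+q)\ge\dots\ge h_V^t(n+q')\ge h_V^t(n).$$
All of these are equalities.

**Sharpness.** Let $\delta\ge p$, and let $W=\bigoplus_{i=0}^t\Omega^ik$ be the sum of the syzygies of the trivial $kS_\delta$-module. Since $p$ divides $|S_\delta|$, we have $H^i(S_\delta,W)\ne0$ for $0\le i\le t$. The module $V=I(W)$ has $c(V)=0$, and
$$h^t_V(n)=\sum_{j=0}^t\dim H^{t-j}(S_\delta,W)\cdot\dim H^j(S_{n-\delta},k),$$
interpreted as $0$ for $n<\delta$. By Lemma 4.1, this function is nondecreasing and increases strictly from $n=s_p(t)+\delta-1$ to $n=s_p(t)+\delta$. ∎

## 7. Proof of Theorem C

Write $h(\mathcal F)$ for the total dimension of the cohomology of a coherent sheaf on a projective variety. For a representation $P$ of $\mathrm{GL}_r$, let $P(\mathcal Q)$ be the associated vector bundle on $\mathbf G=\mathbf G_r$.

**Lemma 7.1.** *For each coherent sheaf $\mathcal F$ on $\mathbf G$ there is a constant $C$ such that*
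$$h(\mathcal F\otimes P(\mathcal Q))\le C\,(n+1)^{r(d-r)}\dim P$$
*for every $n$ and every homogeneous polynomial representation $P$ of degree $n$.*

*Proof.* We first recall a standard estimate. Let $L_1,\dots,L_r$ be line bundles on a projective variety, and let $\mathcal E$ be coherent with support of dimension $\le b$. Then, for $a\in\mathbb N^r$,
$$h(\mathcal E\otimes L_1^{a_1}\otimes\dots\otimes L_r^{a_r})=O\bigl((1+|a|)^b\bigr).\tag{11}$$
This is clear for $b=0$. In general, write $L_j=\mathcal O(H_j-H_j')$ with effective Cartier divisors avoiding the associated points of $\mathcal E$. Then $\mathcal E(-H'_j)$ embeds in both $\mathcal E$ and $\mathcal E\otimes L_j$, with cokernels supported in dimension $<b$. By induction, increasing $a_j$ by one changes the left side of (11) by $O((1+|a|)^{b-1})$. This proves (11).

The sheaves satisfying the lemma have the two-out-of-three property. By dévissage for coherent sheaves [EGA, Théorème 3.1.2], it suffices to find, on each integral closed subscheme $Z\subset\mathbf G$, one such sheaf of generic rank one.

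The bundle of complete flags of $\mathcal Q|_Z$ has a rational section. Its closure gives a projective birational map $f:Y\to Z$ such that $f^*\mathcal Q$ is filtered by line bundles $L_1,\dots,L_r$. Choose a line bundle $\mathcal E$ on $Y$ with $R^if_*\mathcal E=0$ for $i>0$. Then $f_*\mathcal E$ has generic rank one, and
$$h(f_*\mathcal E\otimes P(\mathcal Q))=h(\mathcal E\otimes P(f^*\mathcal Q)).$$
The bundle $P(f^*\mathcal Q)$ is filtered by $\dim P$ line bundles $L_1^{a_1}\otimes\dots\otimes L_r^{a_r}$ with $|a|=n$. Apply (11), using $\dim Y\le r(d-r)$. ∎

### The growth rate equals the rank

By (2) and Lemma 7.1,
$$\dim(A/\mathfrak a_r)_n=O(n^{r(d-r)}r^n).$$
A module $V$ of rank $r\ge1$ has a finite filtration by quotients of modules $I(W)/\mathfrak a_rI(W)$. So $\dim V_n=O(n^br^n)$ for some $b$. Together with Lemma 2.2(b), this shows that $\lim(\dim V_n)^{1/n}$ is the rank of $V$, and proves the opening assertions of Theorem C.

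### Proof of (1)

We induct on $r$; modules of rank $0$ vanish in large degrees. The modules in $\mathcal M_r$ with $h^t=O(n^{\gamma(d,r)})$ for all $t$ have the two-out-of-three property. By induction they include $\mathcal M_{r-1}$. By Proposition 3.2, it suffices to treat $\mathsf H^0(N)$ for $N=I(W)$ on $\mathbf G_r$.

Take group cochains of $S_n$ with values in a Čech complex of $N_n$. This double complex gives two spectral sequences with a common abutment $\mathbb H_n^*$:
$$H^a(S_n,H^i(\mathbf G,N_n))\Rightarrow\mathbb H_n^{a+i},\qquad H^i(\mathbf G,\mathcal H^a(S_n,N_n))\Rightarrow\mathbb H_n^{a+i}.$$
Here $\mathcal H^a$ denotes the group cohomology sheaf.

By Shapiro's lemma and the Künneth formula, which can be checked where $\mathcal Q$ is trivial,
$$\mathcal H^a(S_n,N_n)=\bigoplus_{b+j=a}\mathcal H^b(S_m,W)\otimes P_{j,n-m}(\mathcal Q),\qquad P_{j,l}=H^j(S_l,(k^r)^{\otimes l}).$$
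The representation $P_{j,l}$ is polynomial of degree $l$. Moreover
$$\dim P_{j,l}=\sum_{l_1+\dots+l_r=l}\dim H^j(S_{l_1}\times\dots\times S_{l_r},k)=O(l^{r-1}),$$
because the summands are bounded by Lemma 4.1. Lemma 7.1 and the second spectral sequence give
$$\dim\mathbb H^t_n=O(n^{r(d-r)+r-1})=O(n^{\gamma(d,r)}).$$

The first spectral sequence gives
$$h^t_{\mathsf H^0(N)}(n)\le\dim\mathbb H_n^t+\sum_{i\ge1}h^{t-i-1}_{\mathsf H^i(N)}(n).$$
For $i\ge1$, the module $\mathsf H^i(N)$ has rank $<r$ by Lemma 3.1. The last sum is therefore bounded as required, by induction. ∎

### Proof of (2)

The extra invariants found below are related to James's invariants of Specht modules [Ja, §24], and to the cohomology of divided powers studied in [GR].

Choose $s\le r$ attaining the maximum in $\gamma(d,r)$, and let $V=A/\mathfrak a_s$. By (2),
$$V_n^{S_n}=H^0\bigl(\mathbf G_s,(\operatorname{Sym}^n\mathcal Q^*)^*\bigr).$$
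Let $\ell$ be a power of $p$, and put
$$j=\lfloor(\ell-1)/2\rfloor,\qquad n=s(\ell-1)-j.$$

The ideal $(z_1^\ell,\dots,z_s^\ell)$ of $k[z_1,\dots,z_s]$ is $\mathrm{GL}_s$-stable. The top degree part of the quotient is spanned by $(z_1\cdots z_s)^{\ell-1}$. Multiplication therefore gives a pairing
$$\operatorname{Sym}^j\mathcal Q^*\otimes\operatorname{Sym}^n\mathcal Q^*\to(\det\mathcal Q)^{1-\ell}.$$
Since $j<\ell$, every monomial of degree $j$ has a complementary monomial. We obtain an injection
$$\operatorname{Sym}^j\mathcal Q^*\otimes(\det\mathcal Q)^{\ell-1}\hookrightarrow(\operatorname{Sym}^n\mathcal Q^*)^*.\tag{12}$$

Let $Y\to\mathbf G_s$ be the projective bundle of lines $L\subset\mathcal Q$. Its dimension is $s(d-s)+s-1=\gamma(d,r)$. The line bundle
$$\mathcal L=L^{-1}\otimes(\det\mathcal Q)^2=\det(\mathcal Q/L)\otimes\det\mathcal Q$$
is ample, since $Y$ embeds in $\mathbf G_{s-1}\times\mathbf G_s$.

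The left side of (12) is the direct image of $\mathcal L^j\otimes(\det\mathcal Q)^{\ell-1-2j}$. Since $\det\mathcal Q$ has a nonzero section, there is a constant $c>0$ such that, for large $\ell$,
$$h^0_V(n)\ge\dim H^0(Y,\mathcal L^j)\ge c\,n^{\gamma(d,r)}.$$

For general $t$, choose a $kS_p$-module $W$ with $H^t(S_p,W)\ne0$, and put $V'=I(W)/\mathfrak a_sI(W)$. Shapiro's lemma and the Künneth formula give $h^t_{V'}(n+p)\ge h^0_V(n)$. The module $V'\oplus A/\mathfrak a_r$ has rank exactly $r$ and the required growth. ∎

### Proof of (3)

Let
$$V_n=\ker\bigl((k^2)^{\otimes n}\to\operatorname{Sym}^nk^2\bigr),$$
with $e_3,\dots,e_d$ acting by zero. This module is generated by $e_1\otimes e_2-e_2\otimes e_1$ and has rank $2$.

The invariants of $(k^2)^{\otimes n}$ have a basis of orbit sums, and the $i$-th of these maps to $\binom ni e_1^ie_2^{n-i}$. Hence
$$h^0_V(n)=\#\Bigl\{0\le i\le n:\ p\text{ divides }\tbinom ni\Bigr\}.$$
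By Lucas's theorem, this vanishes exactly when $n+1=ap^e$ with $1\le a<p$ and $e\geq0$. That set is infinite and has density zero. A quasi-polynomial with infinitely many zeros vanishes on an entire arithmetic progression, so $h_V^0$ is not eventually quasi-polynomial.

Adding the summand $A(k^r)$, with the remaining colours acting by zero, makes the rank $r$ and changes $h^0$ by a polynomial. ∎
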